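\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Strong orientations and local convergence]
{Strong orientations and the Tutte polynomial under local convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyons proved that the exponential growth rate of the number of spanning
trees of a large connected graph of bounded degree is determined by the
local structure of the graph. We prove the same for the number of strongly
connected orientations of a bridgeless graph, and for every evaluation
$T_G(x,y)$ of the Tutte polynomial with $0\le x<1\le y$, provided that the
local limit does not have exactly two ends. For $0<x<1$ this condition is
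also necessary. The proof rests on an extension of the Matrix-Tree Theorem
to the Tutte polynomial in which all correction terms have the same sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with a root $0$. A \emph{$G$-parking function}
\cite{PS} assigns an integer $b_v\ge0$ to each vertex $v\ne0$ in such a way
that every non-empty set $U$ of non-root vertices contains some $v$ with
more than $b_v$ edges leaving $U$. There are as many $G$-parking functions
as spanning trees, and Chebikin and Pylyavskyy \cite{CP} gave a family of
bijections between the two sets that extends Dhar's burning algorithm
\cite{Dhar}.

This common number is the value $T_G(1,1)$ of the Tutte polynomial. By
Merino's theorem \cite{Mer}, $T_G(1,y)$ enumerates the $G$-parking
functions by their sum. Moving to the left of the line $x=1$, one reaches
$T_G(0,2)$, the number of \emph{strong}, that is, strongly connected,
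orientations of $G$ \cite{LV}, and $T_G(0,1)$, the number of their
in-degree sequences \cite{Gio}. Up to sign, the values $T_G(0,y)$ with
$y>1$ are those of the flow polynomial on the negative axis.

A basic question about such quantities is whether they can be read off from
small neighborhoods of the vertices. Let $G_n$ be connected graphs of
bounded degree converging locally in the sense of Benjamini and Schramm
\cite{BS}. Does
\begin{equation}\label{rate}
\frac{\log T_{G_n}(x,y)}{|V(G_n)|}
\end{equation}
converge? Lyons \cite{Ly} showed that it does for spanning trees. Ab\'ert
and Hubai \cite{AH} and Csikv\'ari and Frenkel \cite{CF} treated chromatic
and Potts partition functions when the number of colors is large compared
with the degrees. For regular graphs of large girth, the limit was computed
by Bencs and Csikv\'ari \cite{BC} for $x\ge1$, $0\le y\le1$, and by Bencs,
Borb\'enyi and Csikv\'ari \cite{BBC} for $y>1$, $(x-1)(y-1)\ge2$.

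The strip $0\le x<1\le y$ is of a different nature, and we know of no
earlier convergence theorem for it that covers general local limits. The
cluster weight $(x-1)(y-1)$ is negative in its interior, so there is no
random-cluster measure to work with. Strong connectivity is a global
condition. It is typical for a random orientation of an expander of
sufficiently large logarithmic degree \cite{AkH}, but it is exponentially
rare when the degrees are bounded. In fact \eqref{rate} need not converge.
A path and a cycle on $n$ vertices, with every edge doubled, look alike
locally, yet they have $2^{n-1}$ and $2\cdot3^n-2^n$ strong orientations.

In this paper we show that this one-dimensional behavior is the only
obstruction. If the local limit almost surely does not have exactly two
ends, then \eqref{rate} converges throughout the strip, and the limit is an
explicit series of local terms (Theorem \ref{main}). At $x=0$ the graphs
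must of course be bridgeless. If the limit has two ends with positive
probability, then for $0<x<1$ convergence fails along some sequence with
that limit (Theorem \ref{converse}). No assumption on girth, expansion or
regularity is made. Our method does not reach the region $y<1$.

The main tool is an expansion of $T_G(x,y)$ over families of disjoint
vertex sets, in which every set with at least two elements has non-positive
weight (Theorem \ref{expansion}). At $x=y=1$ it degenerates to the
expansion of the Laplacian determinant into cycles. For $x=1<y$ it is the
inclusion--exclusion formula that underlies the cluster-popping algorithm
of Gorodezky and Pak \cite{GP}; see also Guo and Jerrum \cite{GJ}. The new
point is that the signs persist all the way down to $x=0$.

\section{An expansion of the Tutte polynomial}\label{secexp}

Throughout the paper $0\le x\le1\le y$, and we write $T_H$ for $T_H(x,y)$.
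Graphs may have multiple edges. The graphs called $G$ or $G_n$ have no
loops, but auxiliary graphs may have them. Recall that $T_H=xT_{H/e}$ if
$e$ is a bridge, $T_H=yT_{H-e}$ if $e$ is a loop, and
$T_H=T_{H-e}+T_{H/e}$ otherwise. In particular,
\begin{equation}\label{contract}
T_H\ge x\,T_{H/e}\qquad\text{for every non-loop edge $e$.}
\end{equation}
We also need the inequality
\begin{equation}\label{zero}
T_H(0,y)\ge(1-s)^{|E(H)|}\,T_H(s,y)\qquad
\text{for bridgeless $H$ and $0<s<1$.}
\end{equation}
To see it, take a series class $\Sigma$ of $H$, of size $k$. Then
$T_H(s,y)$ equals $(y+s+\dots+s^{k-1})T_{H-\Sigma}(s,y)$ if $\Sigma$ is a
cycle, and $(1+s+\dots+s^{k-1})T_{H-\Sigma}(s,y)+T_{H/\Sigma}(s,y)$ if it
is not; see \cite{Jac}. Both minors are bridgeless, so \eqref{zero} follows
by induction.

Let $G$ be a connected, locally finite graph, possibly infinite, with
degrees $d_v$. A \emph{domain} is a finite proper subset $S$ of $V(G)$. Let
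$e(S)$ be the number of edges of the induced subgraph $G[S]$. Let $G_S$ be
obtained from $G$ by merging all vertices outside $S$ into a single root
and deleting the loops. Put
$$
t(S)=y^{e(S)}\,T_{G_S},\qquad a_v=t(\{v\})=x+y+y^2+\dots+y^{d_v-1}.
$$

\begin{theorem}\label{expansion}
Let $y>1$. There are numbers $\omega(B)\ge0$, depending only on $x$, $y$
and $G[B]$, such that for every domain $S$,
$$
t(S)=\sum_{\pi}\ \prod_{\{v\}\in\pi}a_v
\prod_{B\in\pi,\ |B|\ge2}\bigl(-\omega(B)\bigr),
$$
where $\pi$ runs over the partitions of $S$.
\end{theorem}

\begin{proof}
Put $c=x+y-xy$. Since $c-1=(1-x)(y-1)$ and $y-c=x(y-1)$, we have
$1\le c\le y$. For a finite graph $H$, let
$$
Z_H(q)=\sum_{A\subseteq E(H)}q^{k(A)}(y-1)^{|A|},\qquad
F(H)=y^{|E(H)|}Z_H(-c),
$$
where $k(A)$ is the number of components of $(V(H),A)$. Define $w(H)$ for
all non-empty graphs recursively by
\begin{equation}\label{defw}
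F(H)=\sum_{\pi}\prod_{B\in\pi}\bigl(-c\,w(H[B])\bigr),
\end{equation}
the sum being over the partitions of $V(H)$. The weights $\omega$ will be
positive multiples of the numbers $w$, so our task is to show that
$w\ge0$.

We work in the commutative algebra with generators $\xi_v$, indexed by the
vertices, and relations $\xi_v^2=0$. Write $\xi^R=\prod_{v\in R}\xi_v$. If
$$
\mathcal F=\sum_RF(H[R])\,\xi^R,\qquad
W=\sum_{R\ne\emptyset}w(H[R])\,\xi^R,
$$
then \eqref{defw} says that $\mathcal F=\exp(-cW)$. Let $D_v$ be the
operator that keeps only the terms containing $\xi_v$. It is a derivation,
so
\begin{equation}\label{leibniz}
D_ue^{L}=e^LD_uL,\qquad D_uD_ve^{L}=e^L\,(D_uD_vL+D_uL\cdot D_vL).
\end{equation}
If $N$ is divisible by one of the generators, then $N^2=0$ and
$\log(1+N)=N$. For a set $I$ of vertices, $H/I$ denotes the graph in which
$I$ is merged into one vertex and all edges are kept.

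\begin{lemma}\label{recur}
We have $w=1$ for a single vertex without loops, and $w=0$ for a
disconnected graph. Let $e$ be an edge of $H$ and let $H_0=H-e$. If $e$ is
a loop, then $w(H)=y^2w(H_0)$. If $e$ has distinct ends $u$ and $z$, then
$$
w(H)=y\,w(H_0)+(y-1)\Bigl(y\,w(H_0/\{u,z\})
-c\sum_{A,B}w(H_0[A])\,w(H_0[B])\Bigr),
$$
where the sum is over the partitions $V(H)=A\sqcup B$ with $u\in A$ and
$z\in B$.
\end{lemma}

\begin{proof}
A single vertex has $F=-c$, and $F$ is multiplicative over components. This
gives the first two claims. Adding a loop at $v$ changes $\mathcal F$, and
hence $W$, by the substitution $\xi_v\mapsto y^2\xi_v$.

Now let $e=uz$, and let $\mathcal F_0$ and $W_0$ belong to $H_0$. For $R$
containing $u$ and $z$, splitting the sum for $Z$ according to whether $e$
is used gives
$$
F(H[R])=yF(H_0[R])+y(y-1)F(H_0[R]/\{u,z\}).
$$
Put $W^*=\sum_{R\ni u,z}w(H_0[R]/\{u,z\})\,\xi^R$. By singling out the
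block of the merged vertex in \eqref{defw}, we get
$\sum_{R\ni u,z}F(H_0[R]/\{u,z\})\,\xi^R=-cW^*\mathcal F_0$. Therefore
$$
\mathcal F=\mathcal F_0+(y-1)\bigl(D_uD_z\mathcal F_0-cyW^*\mathcal F_0\bigr).
$$
Dividing by $\mathcal F_0$, using \eqref{leibniz} and taking logarithms, we
obtain
$$
W=W_0+(y-1)\bigl(D_uD_zW_0-c\,D_uW_0\cdot D_zW_0+yW^*\bigr).
$$
The coefficient of $\xi^{V(H)}$ is the required identity.
\end{proof}

The recurrence has a negative term, so it does not show directly that
$w\ge0$. We strengthen the statement by allowing several vertices to be
merged. For $U\subseteq V(H)$, put
$$
M(H,U)=1+\sum_{\emptyset\ne I\subseteq U}\ \sum_{J\subseteq V(H)\setminus U}
w\bigl(H[I\cup J]/I\bigr)\,\xi^{I\cup J}.
$$

\begin{lemma}\label{positive}
All coefficients of $\log M(H,U)$ are non-negative.
\end{lemma}

\begin{proof}
We use induction on the number of edges, for all $U$ at once. Write
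$M=M(H,U)$ and $L=\log M$. If no edge has an end in $U$, then
$M=\prod_{u\in U}(1+\xi_u)$ by Lemma \ref{recur}, and $L=\sum_{u\in U}\xi_u$.
Otherwise choose an edge $e=uz$ with $u\in U$. Put $H_0=H-e$,
$M_0=M(H_0,U)$ and $L_0=\log M_0$.

\vskip5pt
Case 1: $z\in U$, where $z=u$ is allowed. The edge $e$ is a loop of
$H[I\cup J]/I$ if $u,z\in I$, and is absent from this graph otherwise.
Hence $M=M_0+(y^2-1)D_uD_zM_0$, and
$$
L=L_0+(y^2-1)\bigl(D_uD_zL_0+D_uL_0\cdot D_zL_0\bigr).
$$
This has non-negative coefficients by induction.

\vskip5pt
Case 2: $z\notin U$. Put $M_1=M(H_0,U\cup\{z\})$, $L_1=\log M_1$ and
$$
W_z=\sum_{z\in B\subseteq V(H)\setminus U}w(H_0[B])\,\xi^B.
$$
Applying Lemma \ref{recur} to each graph $H[I\cup J]/I$ with $u\in I$ and
$z\in J$ gives
$$
M=M_0+(y-1)\bigl(D_uD_zM_0+yD_uD_zM_1-c\,W_z\,D_uM_0\bigr).
$$
The terms of $M_0$ and $M_1$ that do not contain $\xi_z$ are the same, and
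likewise for $L_0$ and $L_1$. So the indices $0$ and $1$ can be
interchanged in any factor that multiplies an element divisible by $\xi_z$.
We divide by $M_0$, apply \eqref{leibniz}, and take logarithms:
\begin{multline*}
L=L_0+(y-1)\Bigl(D_uD_zL_0+D_uL_0\cdot D_zL_0+yD_uD_zL_1\\
+D_uL_1\cdot\bigl(yD_zL_1-cW_z\bigr)\Bigr).
\end{multline*}
By induction, $L_0$ and $L_1$ have non-negative coefficients. Setting
$\xi_v=0$ for all $v\in U$ turns $M_1$ into $1+W_z$, and so turns $L_1$
into $W_z$. Thus $W_z$ consists of some of the terms of $D_zL_1$. Since
$c\le y$, the coefficients of $yD_zL_1-cW_z$ are non-negative, and so are
those of $L$.
\end{proof}

If $U$ is a single vertex, then $\log M(H,U)=M(H,U)-1$. So Lemma
\ref{positive} gives $w(H)\ge0$ for every $H$.

It remains to express $t(S)$ through $F$. For a positive integer $q$, the
number $Z_{G_S}(q)/q$ is the sum of $y^{\#\text{monochromatic edges}}$ over
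the $q$-colorings of $G_S$ in which the root has color $1$. Group the
colorings by the set $R$ of vertices of the other colors, and write
$\vol(R)=\sum_{v\in R}d_v$. Exactly $\vol(S\setminus R)-e(S)+e(R)$ edges of
$G_S$ have no end in $R$. Hence
$$
y^{e(S)}Z_{G_S}(q)/q=\sum_{R\subseteq S}y^{\vol(S\setminus R)+e(R)}Z_{G[R]}(q-1).
$$
Both sides are polynomials in $q$. At $q=(x-1)(y-1)=1-c$, the polynomial
$Z_{G_S}(q)/q$ takes the value $(y-1)^{|S|}T_{G_S}$, so
$$
(y-1)^{|S|}\,t(S)=\sum_{R\subseteq S}y^{\vol(S\setminus R)}F(G[R]).
$$
Substitute \eqref{defw}. A vertex $v$ that lies in no block of size at
least two is either outside $R$ or a block by itself. These two
possibilities contribute $y^{d_v}-c=(y-1)a_v$. The theorem follows with
$\omega(B)=c\,w(G[B])/(y-1)^{|B|}$.
\end{proof}

We shall use the expansion in logarithmic form. If $x=0$, assume from now on
that no domain is joined to its complement by exactly one edge. Then every
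$G_S$ is bridgeless, and $t(S)>0$ by \eqref{zero}. For a non-empty domain
$B$, define
$$
\varphi(B)=\sum_{S\subseteq B}(-1)^{|B\setminus S|}\log t(S),
\qquad\text{so that}\qquad
\log t(S)=\sum_{\emptyset\ne B\subseteq S}\varphi(B).
$$
The number $\varphi(B)$ depends only on $G[B]$ and the degrees of the
vertices of $B$, and $\varphi(\{v\})=\log a_v$. Since $t(S)$ is
multiplicative over the components of $G[S]$, we have $\varphi(B)=0$ unless
$G[B]$ is connected. The next proof follows the treatment of Shearer's
theorem \cite{She} by Scott and Sokal \cite{SS}.

\begin{proposition}\label{sign}
If $|B|\ge2$, then $\varphi(B)\le0$. In particular, $t(S)\le a_v\,t(S-v)$
for $v\in S$.
\end{proposition}

\begin{proof}
By continuity we may assume that $y>1$. Take ordinary variables $z_v$, and
put $m_B=\omega(B)\prod_{v\in B}(z_v/a_v)$. Let $P_S$ be the sum of
$\prod(-m_B)$ over all families of disjoint subsets $B\subseteq S$ of size
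at least two. For $v\in S$,
$$
\frac{P_S}{P_{S-v}}=1-\sum_{v\in B\subseteq S,\ |B|\ge2}m_B\,
\frac{P_{S\setminus B}}{P_{S-v}}.
$$
Each ratio on the right is a product of ratios $P_{R-u}/P_R$ with
$|R|<|S|$. By induction, $1-P_S/P_{S-v}$ is a power series with
non-negative coefficients and no constant term. So $-\log P_S$ has
non-negative coefficients too.

The polynomial $P_S$ is affine in each variable. By Theorem
\ref{expansion}, its value at the indicator vector of $R\subseteq S$ is
$t(R)/\prod_{v\in R}a_v>0$. It is therefore positive on $[0,1]^S$. By
Pringsheim's theorem, the series $-\log P_S(\lambda,\dots,\lambda)$ has
radius of convergence greater than $1$. We may thus evaluate the series
$-\log P_S$ at all indicator vectors. By inclusion--exclusion,
$-\varphi(B)$ is then, for $|B|\ge2$, the sum of the coefficients of the
monomials whose support is exactly $B$.
\end{proof}

\section{Local limits}\label{seclocal}

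Let $N_r(v)$ denote the ball of radius $r$ around $v$. We write
$G_n\to\mu$ if the $G_n=(V_n,E_n)$ are finite connected graphs with degrees
bounded by some $\Delta$, if $|V_n|\to\infty$, and if for every $r$ the ball
of radius $r$ around a uniformly random vertex of $G_n$ converges in
distribution to the ball $N_r(o)$ in a random rooted graph $(G,o)$ with law
$\mu$. The graph $G$ is then infinite, and $\mu$ satisfies the \emph{mass
transport principle}: if the vertices send non-negative mass to one another
by an isomorphism-invariant rule, then the expected mass sent by $o$ equals
the expected mass received by $o$. Almost surely $G$ has one, two or
infinitely many ends; see \cite[Section 6]{AL}.

Define
$$
h_\mu(x,y)=\E\Bigl[\,\sum_{B\ni o}\frac{\varphi(B)}{|B|}
-\frac{d_o}2\log y\Bigr],
$$
where $B$ runs over the finite connected sets of vertices that contain $o$.
By Proposition \ref{sign}, all terms with $B\ne\{o\}$ have the same sign,
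so $h_\mu(x,y)$ is well defined in $[-\infty,\infty)$. Our standing
assumption for $x=0$ holds in every limit of bridgeless graphs.

\begin{theorem}\label{main}
Let $G_n\to\mu$ and $0\le x\le1\le y$. If $x=0$, assume that the $G_n$ are
bridgeless. Then $h_\mu(x,y)$ is finite and
$$
\limsup_{n\to\infty}\frac{\log T_{G_n}(x,y)}{|V_n|}\le h_\mu(x,y).
$$
If the limit graph has exactly two ends with probability zero, then
$$
\lim_{n\to\infty}\frac{\log T_{G_n}(x,y)}{|V_n|}=h_\mu(x,y).
$$
\end{theorem}

\begin{proof}
Choose a root $0$ in $G_n$ and put $V_n'=V_n-0$. Then
$$
\log T_{G_n}=\sum_{\emptyset\ne B\subseteq V_n'}\varphi(B)-(|E_n|-d_0)\log y.
$$
For $K\ge1$, let $h^{(K)}$ be defined like $h_\mu$, but using only the sets
with $|B|\le K$. Put
$$
R_K(G_n)=-\sum_{B\subseteq V_n',\ |B|>K}\varphi(B)\ \ge0.
$$
The sum of $\varphi(B)/|B|$ over the sets $B\ni v$ of size at most $K$ is a
bounded function of $N_K(v)$. Local convergence therefore gives
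\begin{equation}\label{trunc}
\frac{\log T_{G_n}+R_K(G_n)}{|V_n|}\longrightarrow h^{(K)}.
\end{equation}
The numbers $h^{(K)}$ decrease to $h_\mu$, which proves the upper bound. By
\eqref{contract} and \eqref{zero}, the quantity \eqref{rate} is bounded
below, so $h_\mu$ is finite.

For the rest of the proof, assume that $G$ almost surely does not have two
ends. By \eqref{trunc}, it is enough to show that
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac{R_K(G_n)}{|V_n|}=0.
\end{equation}
We first bound the contribution of the sets that meet a given connected
set. Put $a=\Delta y^{\Delta}$, an upper bound for all $a_v$. For
$C\subseteq V_n$, let $\Lambda(C)$ be the sum of $-\varphi(B)$ over the
sets $B\subseteq V_n'$ that meet $C$ and have at least two elements. Thus
\begin{equation}\label{Lambda}
\Lambda(C)=\log\frac{t(V_n'\setminus C)}{t(V_n')}
+\sum_{v\in C\cap V_n'}\log a_v .
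\end{equation}

\begin{lemma}\label{burn}
Let $C$ be a connected set containing $0$. If $x>0$, then
$\Lambda(C)\le|C|\log(a/x)$. If $x=0$, then for every $0<s<1$,
$$
\Lambda(C)\le|C|\log(a/s)-|E_n|\log(1-s).
$$
\end{lemma}

\begin{proof}
If $v\in S$ has a neighbor outside $S$, then contracting an edge from $v$
to the root of $G_S$ produces $G_{S-v}$, possibly with some loops. So
$t(S)\ge x\,t(S-v)$ by \eqref{contract}. Now burn $C$ from the root: remove
its vertices from $V_n'$ one at a time, each adjacent to $0$ or to one
removed earlier. This gives $t(V_n')\ge x^{|C|}\,t(V_n'\setminus C)$, which
is the first claim.

For the second claim, use this inequality at the point $(s,y)$. On passing
from $(s,y)$ to $(0,y)$, the numerator in \eqref{Lambda} does not increase.
By \eqref{zero}, the denominator is multiplied by at least $(1-s)^{|E_n|}$.
\end{proof}

Next we turn the assumption on the ends into a statement about volume.
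Results of this kind were obtained by Benjamini and Hutchcroft \cite{BH};
we include a proof of the one that we need.

\begin{lemma}\label{growth}
For every $M$, we have $\PP(|N_r(o)|\le Mr)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the event that $\liminf_r|N_r(o)|/r<\infty$. It does
not depend on the choice of the root. It suffices to prove that
$\PP(\mathcal L,\ |N_r(o)|\le Mr)\to0$. A graph with at least $k$ ends has
$|N_r(o)|\ge kr-O(1)$. So on $\mathcal L$ there are finitely many ends, and
hence almost surely just one.

Call a vertex $u$ \emph{$k$-linear} if there are a geodesic
$u_{-k},\dots,u_k$ with $u_0=u$ and a set of at most $8M$ vertices,
containing no $u_i$ with $i\ne0$, that separates $\{u_i:i<0\}$ from
$\{u_i:i>0\}$. This property becomes stronger as $k$ grows. Suppose that
$u$ has it for every $k$. Along a subsequence, the geodesics and the
separating sets converge pointwise. In the limit a finite set separates two
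rays, so the graph has at least two ends. Therefore
$$
p_k=\PP(\mathcal L,\ o\text{ is $k$-linear})\to0\qquad(k\to\infty).
$$

Let $r\ge8k$, and let $v$ satisfy $|N_r(v)|\le Mr$. Fewer than $r/8$ of the
spheres of radius at most $r$ around $v$ have more than $8M$ vertices. So
at least $r/4$ spheres with radius in $[k,r/2]$ have at most $8M$ vertices.
A geodesic ray from $v$ meets each of them in a $k$-linear vertex.

On the event $\mathcal L$, let every such $v$ send mass $1$ to each
$k$-linear vertex within distance $r/2$. No vertex receives more than $Mr$,
because all its senders lie in the ball of radius $r$ around any one of
them. The mass transport principle gives
$\PP(\mathcal L,\ |N_r(o)|\le Mr)\le4Mp_k$, and the lemma follows.
\end{proof}

\begin{lemma}\label{skeleton}
For every $\delta>0$ there is an $r$ such that, for all large $n$, the
graph $G_n$ has a connected set $C_0$ with $|C_0|\le\delta|V_n|$ that is
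within distance $4r$ of every vertex.
\end{lemma}

\begin{proof}
Put $M=18/\delta$. By Lemma \ref{growth} there is an $r\ge1$ such that, for
large $n$, at most $|V_n|/M$ vertices $u$ have $|N_r(u)|\le Mr$. Let $Q$ be
a maximal set of vertices at mutual distance greater than $4r$. The balls
$N_{2r}(v)$ with $v\in Q$ are disjoint, so at most $|V_n|/(Mr)$ of them
have more than $Mr$ vertices. If $|N_{2r}(v)|\le Mr$, then each of the at
least $r$ vertices $u\in N_r(v)$ has $|N_r(u)|\le Mr$. So there are at most
$|V_n|/(Mr)$ balls of this kind as well.

By maximality, every vertex is within distance $4r$ of $Q$. Since $G_n$ is
connected, the vertices of $Q$ can be linked together by $|Q|-1$ paths of
length at most $8r+1$. Their union $C_0$ with $Q$ has at most
$9r|Q|\le18|V_n|/M$ vertices.
\end{proof}

We can now prove \eqref{tail}. Fix $\delta$, and take $r$ and $C_0$ from
Lemma \ref{skeleton}. Let $A$ contain each vertex of $V_n'$ independently
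with probability $1/K$. Join each vertex of $A\cup\{0\}$ to $C_0$ by a
shortest path. The resulting connected set $C$ satisfies
$$
\E|C|\le\delta|V_n|+4r\,(|V_n|/K+1).
$$
A subset of $V_n'$ with more than $K$ elements meets $A$ with probability
at least $1/2$. Since all the terms have the same sign,
\begin{equation}\label{sample}
R_K(G_n)\le2\,\E\Lambda(A)\le2\,\E\Lambda(C).
\end{equation}
If $x>0$, Lemma \ref{burn} shows that the left side of \eqref{tail} is at
most $2\delta\log(a/x)$, and we let $\delta\to0$. If $x=0$, it is at most
$2\delta\log(a/s)-\Delta\log(1-s)$, and we let first $\delta\to0$ and then
$s\to0$.
\end{proof}

\section{Examples}\label{examples}

In this section $(x,y)=(0,2)$, so that $T_G$ is the number of strong
orientations and $a_v=2^{d_v}-2$.

We begin with a small instance of Theorem \ref{expansion}. Here $c=2$, and
Lemma \ref{recur} gives $\omega=0$ for an edge and $\omega=24$ for a
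triangle. Let $G=K_4$ and let $S$ consist of three vertices. Then
$t(S)=6^3-24=192$, and $K_4$ has $192/2^3=24$ strong orientations.

For a general finite bridgeless connected graph, Proposition \ref{sign}
gives $t(V-0)\le\prod_{v\ne0}a_v$. Equivalently,
$$
\PP(\text{a uniformly random orientation of $G$ is strong})
\le\prod_{v\ne0}\bigl(1-2^{1-d_v}\bigr).
$$
The factor at $v$ is the probability that $v$ is neither a source nor a
sink.

Suppose next that $G[S]$ is a forest. An orientation of $G_S$ is then
strong if and only if no vertex of $S$ is a source or a sink. Orienting the
edges outward from one vertex in each tree shows that these conditions are
independent. Thus $t(S)=\prod_{v\in S}a_v$, and $\varphi(B)=0$ whenever
$G[B]$ is a tree with at least two vertices. So if bridgeless graphs
converge to a random tree that almost surely does not have two ends, the
growth rate of their strong orientations is
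$$
h_\mu(0,2)=\E\Bigl[\frac{d_o}2\log2+\log\bigl(1-2^{1-d_o}\bigr)\Bigr].
$$

When the limit has cycles, the other terms of the series matter. Let
$\Gamma$ be a finitely generated group that is not virtually cyclic, so
that it is infinite and does not have two ends. Theorem \ref{main} shows
that all sequences of connected bridgeless graphs converging to a given
Cayley graph of $\Gamma$ have the same growth rate of strong orientations.
This applies, for example, to the quotients by any descending chain of
normal subgroups of finite index with trivial intersection, whether or not
$\Gamma$ is amenable. The truncations $h^{(K)}$ form a decreasing sequence
of explicit numbers that converges to this rate.

\section{Limits with two ends}\label{sectwo}

We now show that the hypothesis of Theorem \ref{main} cannot be weakened.

\begin{theorem}\label{converse}
Let $0<x<1\le y$ and $G_n\to\mu$. If the limit graph has exactly two ends
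with positive probability, then there is a sequence converging to $\mu$
along which \eqref{rate} has no limit.
\end{theorem}

\begin{proof}
Fix an integer $K$. A \emph{neck} in a graph is a pair $(X,Y)$ of disjoint
connected vertex sets with $|X|+|Y|\le K$. It \emph{separates} two vertices
or ends if deleting the edges between $X$ and $Y$ disconnects them. We need
to know that a long chain of necks is exponentially costly unless it is
closed into a ring. The proof applies deletion and contraction to two
graphs simultaneously, a device used for a single cut in \cite{Chen,FG}.

\begin{lemma}\label{ring}
There is a $\theta<1$, depending only on $x$, $y$, $K$ and $\Delta$, with
the following property. Let $H$ be a finite connected graph with degrees at
most $\Delta$, in which $j$ disjoint necks each separate $u$ from $u'$.
Let $H^+$ be $H$ with a new edge $uu'$. Then $T_H\le\theta^j\,T_{H^+}$.
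\end{lemma}

\begin{proof}
In the $i$-th neck, reserve one edge $e_i$ between $X$ and $Y$. We build a
random minor $D$ of $H$, starting from $D=H$ and treating the necks in
turn. In the current neck, go through the edges $f\ne e_i$ between $X$ and
$Y$. Delete $f$ with probability $T_{D^+-f}/T_{D^+}$, and otherwise
contract it and pass at once to the next neck. When $f$ is examined, its
ends are distinct, and they are joined by a path $P$ that runs inside the
neck through $e_i$. So $f$ is neither a loop nor a bridge, in $D$ or in
$D^+$. It follows that $T_D/T_{D^+}$ is a martingale.

We claim that the probability of deletion is bounded below. Put
$D^*=(D^+-f)/P$. By \eqref{contract}, $T_{D^+-f}\ge x^KT_{D^*}$. On the
other hand, contracting a non-loop edge that has an end of degree at most
$\Delta+1$ decreases $T$ by a factor of at most
$b=(\Delta+1)y^{\Delta+1}$. Indeed, after removing the loops and placing
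the root at the other end, this follows from the last assertion of
Proposition \ref{sign}. Contracting all but one of the edges of $P$ in
$D^+/f$, in their order along $P$, leaves $D^*$ with one extra loop. Hence
$T_{D^+/f}\le y\,b^K\,T_{D^*}$, which proves the claim.

So there is a $\gamma>0$ such that, whatever happened earlier, with
probability at least $\gamma$ all the edges $f\ne e_i$ of the $i$-th neck
are deleted. Let $k$ be the number of necks for which this occurs. In the
final graph $D$, the corresponding edges $e_i$ are bridges separating $u$
from $u'$. Let $D'$ be the result of contracting them, so that
$T_D=x^kT_{D'}$. In $D^+$ these edges lie on a cycle through $uu'$, so
$T_{D^+}\ge T_{(D')^+}\ge T_{D'}$. Therefore
$$
T_H/T_{H^+}\le\E\,x^k\le\bigl(1-\gamma(1-x)\bigr)^j.\qedhere
$$
\end{proof}

In a two-ended graph, a minimal finite set of edges separating the ends has
two connected sides. So for large $K$ some neck separates the ends; call
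such a neck \emph{essential}. We can enlarge $X$ or $Y$ to contain any
given vertex. Hence we may fix $K$ so that, with positive probability, $G$
has two ends and $o$ lies in an essential neck.

On this event, essential necks almost surely accumulate at both ends. For
otherwise, let each vertex divide mass $1$ equally among the nearest
vertices that lie in essential necks. Infinitely many vertices near one of
the ends would then send their mass to a finite set, contrary to the mass
transport principle.

Mark each vertex independently with probability $\varepsilon$, and delete
every edge that has an end within distance $K$ of a marked vertex. On the
event above, all components of the remaining graph are almost surely
finite. For a finite component $H$, let $j(H)$ be the largest number of
disjoint necks of $H$ that separate one and the same pair of vertices.
Disjoint essential necks are linearly ordered from one end to the other, so
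finitely many of them all separate a suitable vertex of the first from a
suitable vertex of the last. By taking a maximal disjoint family, we see
that at most $K\Delta^{K+1}j(H)$ vertices of $H$ lie in essential necks
that have lost no edge. By the mass transport principle, there is a
$\beta>0$ such that for all small $\varepsilon$ the component $H_o$ of $o$
satisfies
$$
\E\bigl[\,j(H_o)/|V(H_o)|\,;\ H_o\text{ finite}\,\bigr]\ge3\beta .
$$

Perform the same deletion in $G_n$. For large $n$, the sum $\sum_Hj(H)$
over the components has expectation at least $2\beta|V_n|$. It never
exceeds $|V_n|$, so it is at least $\beta|V_n|$ with probability at least
$\beta$. The expected number of deleted edges is $O(\varepsilon|V_n|)$.
Using Markov's inequality and letting $\varepsilon\to0$ slowly, we find
spanning subgraphs of the $G_n$ that omit $o(|V_n|)$ edges and have
$\sum_Hj(H)\ge\beta|V_n|$. They have $o(|V_n|)$ components.

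Restore a minimal set of edges that makes the subgraph connected, and call
the result $G_n'$. Obtain $G_n''$ from $G_n'$ by adding, in every component
$H$ with $j(H)\ge1$, an edge between two vertices separated by $j(H)$
disjoint necks. Both sequences converge to $\mu$. The restored edges are
bridges in both graphs, so Lemma \ref{ring} gives
$T_{G_n'}\le\theta^{\beta|V_n|}\,T_{G_n''}$. Thus \eqref{rate}, which is
bounded, has no limit along $G_1',G_1'',G_2',G_2'',\dots$.
\end{proof}

\section{$G$-parking functions and the sandpile model}\label{secpark}

For a finite connected graph $G$, put $g=|E|-|V|+1$. Merino's theorem
states that
$$
T_G(1,y)=\sum_b y^{\,g-\sum_vb_v},
$$
where $b$ runs over the $G$-parking functions; Cori and Le Borgne \cite{CL}
proved it bijectively. The map $b_v\mapsto d_v-1-b_v$ takes $G$-parking
functions to recurrent states of the sandpile model. So, up to a power of
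$y$, this is the partition function of the recurrent states with weight $y$
per grain.

On this boundary line of the strip the obstruction of Section \ref{sectwo}
disappears, because merging a distant vertex with the root costs only a
factor linear in its distance. The case $y=1$ of the following statement is
Lyons's theorem for bounded degrees.

\begin{proposition}
If $G_n\to\mu$ and $y\ge1$, then $|V_n|^{-1}\log T_{G_n}(1,y)\to
h_\mu(1,y)$, whatever the number of ends.
\end{proposition}

\begin{proof}
Let $v\in S$ be at distance $\ell$ from the complement of $S$. Recall that
$T_{G_S}(1,y)$ is the sum of $(y-1)^{|J|-|S|}$ over the connected spanning
edge sets $J$ of $G_S$. A connected spanning edge set of $G_{S-v}$ is
either connected in $G_S$ as well, or becomes so when we add a suitable
edge of a fixed path of length $\ell$ from $v$ to the root. Each edge set
arises from the second operation at most $\ell$ times. Hence
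$t(S-v)\le(y+\ell)\,t(S)$.

Let $A\subseteq V_n'$. List $A\cup\{0\}$ in the depth-first order of a
spanning tree rooted at $0$. The distances between consecutive vertices of
the list add up to at most $2|V_n|$. Remove the vertices of $A$ from $V_n'$
in this order. By \eqref{Lambda} and the concavity of the logarithm,
$$
\Lambda(A)\le|A|\log\bigl(a\,(y+2|V_n|/|A|)\bigr).
$$
The right side is concave and increasing in $|A|$. So the first inequality
in \eqref{sample}, which does not use the assumption on the ends, gives
$$
R_K(G_n)\le\frac{2|V_n|}{K}\log\bigl(a\,(y+2K)\bigr).
$$
This proves \eqref{tail}, and the proposition follows from \eqref{trunc}.
\end{proof}

\end{document}
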